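\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\title[A short proof of quasi-polynomiality for torus knots]{A short proof of quasi-polynomiality for colored HOMFLY-PT polynomials of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ze}{Z^{\mathrm{ext}}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
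We give a short proof of the theorem of Dunin-Barkowski, Popolitov, Shadrin, and Sleptsov that the stable coefficients of the extended Ooguri-Vafa partition function of a torus knot are quasi-polynomial, with Jacobi polynomials as the non-polynomial factors.

With all arguments but one fixed, the generating series of a connected correlator is obtained by applying polynomials in two commuting derivations to explicit rational functions on the spectral curve. This reduces the theorem to division with remainder by a quadratic polynomial. The proof also improves the original bound on the degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1993 Rosso and Jones expressed the colored HOMFLY-PT polynomials of the $(Q,P)$-torus knot through characters of symmetric groups~\cite{RJ}. Brini, Eynard, and Mari\~no related their generating function, the Ooguri-Vafa partition function~\cite{OV}, to topological recursion on a rational curve~\cite{BEM}. Dunin-Barkowski, Popolitov, Shadrin, and Sleptsov~\cite{DPSS} then realized this generating function as a specialization of
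\begin{equation*}
\Ze=\Big\langle \exp\Big(\sum_{r\geq1}\frac{A^r-A^{-r}}{\zeta(r\hbar)}\frac{\alpha_r}{r}\Big)\,e^{u\Fc_2}\,\exp\Big(\sum_{r\geq1}\frac{\tilde p_r\alpha_{-r}}{r}\Big)\Big\rangle .
\end{equation*}
Here $\zeta(w)=e^{w/2}-e^{-w/2}$, $b=P/Q\neq0$, $u=b\hbar$, and the operators are recalled in Section~\ref{sec:wedge}. We also put $a=A^2$.

The main result of~\cite{DPSS} describes the connected correlators
\begin{equation}\label{eq:K}
K^\circ_{\mu_1,\dots,\mu_n}:=A^{b(\mu_1+\dots+\mu_n)}\,\frac{\p^n\log\Ze}{\p\tilde p_{\mu_1}\cdots\p\tilde p_{\mu_n}}\bigg|_{\tilde p=0},
\end{equation}
written there as connected vacuum expectations of products of $\widetilde{\Ac}$-operators. It says that, apart from two unstable terms, each coefficient of the $u$-expansion of~\eqref{eq:K} is a combination of the products $\xi^{\eta_1}_{\mu_1}\cdots\xi^{\eta_n}_{\mu_n}$ with coefficients polynomial in $\mu_1,\dots,\mu_n$, where
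\begin{equation}\label{eq:xim}
\xi^\eta_m:=(-1)^mA^{(b-1)m}\,\mathcal P_{m-\eta}^{(m(b-1)+\eta-1,\,1)}(1-2a),\qquad \eta=1,2,
\end{equation}
and $\mathcal P^{(\alpha,\beta)}_\ell$ are the Jacobi polynomials ($\mathcal P_{-1}=0$). We give a new proof of both forms of this result, \cite[Theorems 7.1 and 8.1]{DPSS}; they are Theorems~\ref{thm:main} and~\ref{thm:curve} below.

We know of three earlier proofs; see also the account in~\cite{HS}. The original one~\cite[Sections 5--7]{DPSS} uses $q$-hypergeometric functions and contiguous relations for Jacobi polynomials to continue the correlators to rational functions of $\mu_1$, and then computes their residues. Its result is an input to the proof of topological recursion in~\cite{DKPSS}. The second proof, by Bychkov, Dunin-Barkowski, Kazarian, and Shadrin, derives closed formulas for the $n$-point functions as sums over graphs~\cite{BDKS1}, and then shows that their unwanted poles cancel~\cite{BDKS2}. The third, by the same authors and Alexandrov~\cite{ABDKS}, rests on the theory of $x-y$ duality for logarithmic topological recursion. The last two proofs give much more, namely topological recursion for large families of tau functions. We prove only the quasi-polynomiality, and for this none of these tools is needed.

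The idea is as follows. Let $z$ be a global coordinate on the spectral curve and $X$ the local coordinate in which the correlators are expanded. Consider the derivations $D=X\p_X$ and $\theta=a\p_a$, the latter taken \emph{at fixed $X$}. We make two observations.
\begin{enumerate}
\item For $n\geq2$, the generating series in $\mu_1$ of a connected correlator is, at each order in $\hbar$, a finite combination of the series $D^p\theta^qz^{-d}$.
\item Each $D^p\theta^qz^{-d}$ is a polynomial in $z^{-1}$ plus a combination of $D$-derivatives of the two $\xi$-functions.
\end{enumerate}
In the stable case the generating series has no pole at $z=0$, so the polynomial in $z^{-1}$ is a constant, and the theorem follows. The case $n=1$ is a direct computation with the same two derivations.

Several ingredients are borrowed. The $\Ac$-operators go back to Okounkov and Pandharipande~\cite{OP2}, and were applied to polynomiality in~\cite{DKOSS}. Fixing all arguments but one, and using the vanishing of connected correlators at negative arguments, is the strategy of~\cite{KLS,DPSS}. Summing over all integers $m$ and trading $m$ for $D$ by Lagrange inversion comes from~\cite{BDKS1}. The $q$-binomial theorem, power sums, and derivatives in $a$ all occur in~\cite[Section 5]{DPSS}. What we add is Lemma~\ref{lem:closed}, which gives the second observation, and the use of $\theta$ to bring the correlators into the form~\eqref{eq:F} to which this lemma applies. Together they remove the need to examine any pole other than $z=0$.

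\subsection{Structure of the paper}

In Section~\ref{sec:wedge} we list the standard facts about the semi-infinite wedge that we use.

In Section~\ref{sec:curve} we introduce the $\xi$-functions and find how $D$ and $\theta$ act on them.

In Section~\ref{sec:A} we compute the coefficients of the $\Ac$-operators.

In Section~\ref{sec:main} we prove the quasi-polynomiality, and in Section~\ref{sec:diff} we restate it on the spectral curve.

\section{Preliminaries on the semi-infinite wedge}\label{sec:wedge}

The space $\cV_0$ has a basis $v_\lambda=\underline{\lambda_1-\frac12}\wedge\underline{\lambda_2-\frac32}\wedge\cdots$ indexed by partitions, and is graded by the \emph{energy} $|\lambda|$. The vacuum is $|0\rangle=v_\emptyset$, the covacuum $\langle0|$ takes the coefficient of $v_\emptyset$, and $\langle\mathcal O\rangle=\langle0|\mathcal O|0\rangle$. Let $E_{i,j}$ be the normally ordered operator that replaces $\underline j$ by $\underline i$, and put
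\begin{equation*}
\Ec_r(w)=\sum_{j\in\Z+\frac12}e^{w(j-\frac r2)}E_{j-r,j}+\frac{\delta_{r,0}}{\zeta(w)},\qquad
\Fc_2=\sum_{j\in\Z+\frac12}\frac{j^2}{2}E_{j,j},
\end{equation*}
and $\alpha_r=\Ec_r(0)$ for $r\neq0$.

We use the following facts, see~\cite{OP1,OP2}. The operator $\Ec_r(w)$ lowers the energy by $r$. Apart from the scalar term $\delta_{r,0}/\zeta(w)$, its matrix elements lie in $\QQ[[w]]$, and $\langle\Ec_0(w)\rangle=1/\zeta(w)$. The operator $\Fc_2$ is diagonal and annihilates the vacuum. For nonzero integers $r,m$ and any integer $\ell$ we have
\begin{gather}
[\alpha_r,\alpha_m]=r\delta_{r+m,0},\label{eq:heis}\\
[\alpha_r,\Ec_\ell(w)]=\zeta(rw)\,\Ec_{\ell+r}(w),\qquad e^{u\Fc_2}\alpha_{-m}e^{-u\Fc_2}=\Ec_{-m}(um).\label{eq:comm}
\end{gather}

\begin{notation}
Our ring of coefficients is $\Bbbk:=\QQ[a,a^{-1},(1-a)^{-1}]$. Let
\begin{equation*}
G:=\exp\Big(\sum_{r\geq1}\frac{(-1)^r(a^r-1)}{\zeta(r\hbar)}\frac{\alpha_r}{r}\Big)\,e^{u\Fc_2}.
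\end{equation*}
This is an invertible operator on $\cV_0\otimes\Bbbk((\hbar))$, and $G|0\rangle=|0\rangle$. Put
\begin{equation*}
\Gamma(t):=\exp\Big(\sum_{r\geq1}\frac{t_r\alpha_{-r}}{r}\Big),\quad
\tau(t):=\langle G\,\Gamma(t)\rangle,\quad
h_{\mu_1,\dots,\mu_n}:=\frac{\p^n\log\tau}{\p t_{\mu_1}\cdots\p t_{\mu_n}}\bigg|_{t=0}.
\end{equation*}
\end{notation}

We have $(-1)^r(a^r-1)=(-A)^r(A^r-A^{-r})$, and only terms of total energy zero contribute to a vacuum expectation. Hence $\tau$ is $\Ze$ evaluated at $\tilde p_r=(-A)^rt_r$, and
\begin{equation}\label{eq:Kh}
K^\circ_{\mu_1,\dots,\mu_n}=\kappa^{\mu_1+\dots+\mu_n}\,h_{\mu_1,\dots,\mu_n},\qquad\kappa:=-A^{b-1}.
\end{equation}

\section{The BEM curve and its $\xi$-functions}\label{sec:curve}

\subsection{Lagrange inversion}

The curve of Brini, Eynard, and Mari\~no is the Riemann sphere with a coordinate $U$, and the correlators are expanded at $U=\infty$ in the inverse powers of
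\begin{equation*}
\Lambda=U\left(\frac{1-A^{b+1}U}{1-A^{b-1}U}\right)^b.
\end{equation*}
In the coordinate $z:=-1/(A^{b+1}U)$ we have $\Lambda^{-1}=X/\kappa$, where
\begin{equation}\label{eq:X}
X:=\frac{z}{\phi(z)},\qquad\phi(z):=\left(\frac{1+z}{1+az}\right)^b.
\end{equation}
We identify $\Bbbk((z))$ with $\Bbbk((X))$ by~\eqref{eq:X}. Differentiating, we get
\begin{equation}\label{eq:dlog}
z\frac{d\log X}{dz}=\frac{\Delta}{(1+z)(1+az)},\qquad\Delta:=1+\sigma z+az^2,
\end{equation}
with $\sigma:=1+a-b(1-a)$.

\begin{definition}
The $\xi$-functions are $\xi^1:=z/\Delta$ and $\xi^2:=z^2/\Delta$.
\end{definition}

\begin{notation}
Let $D:=X\,d/dX$. Let $\theta$ be the derivation of $\Bbbk((X))$ that applies $a\,d/da$ to the coefficient of each power of $X$. These two derivations commute. For $m\in\Z$ and $i,j\geq0$ put
\begin{equation*}
c_{i,j}(m):=\binom{bm}{i}\binom{-bm}{j}a^j,\qquad\text{so that}\quad\phi^m=\sum_{i,j\geq0}c_{i,j}(m)z^{i+j}.
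\end{equation*}
Note that $c_{i,j}(m)X^m$ is an eigenvector of $D$ and $\theta$, with eigenvalues $m$ and $j$.
\end{notation}

\begin{lemma}\label{lem:lagrange}
For $d\geq1$, $\eta=1,2$, and all integers $m\neq0$ we have:
\begin{align}
[X^m]\,z^{-d}&=-\frac dm\sum_{i+j=m+d}c_{i,j}(m),\label{eq:zd}\\
[X^m]\,\xi^\eta&=[z^{m-\eta}]\,(1+z)^{bm-1}(1+az)^{-bm-1}.\label{eq:xiX}
\end{align}
Moreover, $\xi^\eta_m=\kappa^m[X^m]\xi^\eta$ for $m\geq1$, that is, $\xi^\eta=\sum_{m\geq1}\xi^\eta_m\Lambda^{-m}$.
\end{lemma}

\begin{proof}
A residue does not depend on the local coordinate, so for every $f\in\Bbbk((z))$
\begin{equation*}
[X^m]f=\Res fX^{-m}\,d\log X=[z^m]\,\frac{f\,\phi^m\Delta}{(1+z)(1+az)}.
\end{equation*}
Taking $f=Dz^{-d}=-d\,z^{-d}(1+z)(1+az)/\Delta$ gives~\eqref{eq:zd}, and taking $f=\xi^\eta$ gives~\eqref{eq:xiX}. The hypergeometric series that defines the Jacobi polynomials reads
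\begin{equation*}
\mathcal P_\ell^{(\alpha,\beta)}(1-2a)=\sum_{j=0}^\ell\binom{\ell+\alpha}{\ell-j}\binom{-\ell-\alpha-\beta-1}{j}a^j.
\end{equation*}
For $\ell=m-\eta$, $\ell+\alpha=bm-1$, and $\beta=1$ this is the right hand side of~\eqref{eq:xiX}. Comparison with~\eqref{eq:xim} gives the last claim.
\end{proof}

\subsection{Action of the two derivations}

Let $L:=\Bbbk[z^{-1}]$. For $N\geq0$ let $\Xi_N\subset X\Bbbk[[X]]$ be the $\Bbbk$-span of the series $D^p\xi^\eta$ with $0\leq p<N$ and $\eta=1,2$. In particular, $\Xi_0=0$.

\begin{lemma}\label{lem:closed}
Both $D$ and $\theta$ map $L+\Xi_N$ to $L+\Xi_{N+1}$, and $\Xi_N$ to $\Xi_{N+1}$.
\end{lemma}

\begin{proof}
Apply $D$ and $\theta$ to $\log X=\log z-b\log(1+z)+b\log(1+az)$. Since $D\log X=1$ and $\theta\log X=0$, Equation~\eqref{eq:dlog} gives
\begin{equation}\label{eq:Dz}
\frac{Dz}{z}=1+b(1-a)\,\xi^1,\qquad\frac{\theta z}{z}=-ab\,(\xi^1+\xi^2).
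\end{equation}
Note that $\xi^1=z^{-1}\xi^2$, and that $1/\xi^2=z^{-2}+\sigma z^{-1}+a$ is a monic quadratic polynomial in $z^{-1}$. Division with remainder by this polynomial shows that $\xi^2L=L+\Xi_1$. Thus $L+\Xi_1$ is an $L$-module, and~\eqref{eq:Dz} implies that it contains $DL$ and $\theta L$.

Conversely, apply $D$ to $z^{-1}$ and $z^{-2}$. By~\eqref{eq:Dz}, the $\Bbbk$-module $L+DL$ contains $1/\Delta$ and $z^{-1}/\Delta$. Hence it also contains
\begin{equation*}
a\xi^1=z^{-1}-\frac{z^{-1}}{\Delta}-\frac\sigma\Delta\qquad\text{and}\qquad a\xi^2=1-\frac1\Delta-\sigma\xi^1.
\end{equation*}
So $L+\Xi_1=L+DL$, and by induction
\begin{equation*}
L+\Xi_N=L+DL+\dots+D^NL.
\end{equation*}
The first claim is now clear for $D$. For $\theta$ it follows from $\theta D^pL=D^p\theta L\subset D^pL+D^{p+1}L$. The second claim follows from the first, because both derivations preserve $X\Bbbk[[X]]$, which meets $L$ only in $0$.
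\end{proof}

\section{The $\Ac$-operators and their coefficients}\label{sec:A}

\begin{definition}
For every integer $m\neq0$, positive or negative, let $\Ac(m):=\frac1mG\alpha_{-m}G^{-1}$.
\end{definition}

The relations~\eqref{eq:comm} give
\begin{equation}\label{eq:A}
\Ac(m)=\frac1m\sum_{\ell\geq0}e_\ell(m)\,\Ec_{\ell-m}(b\hbar m),
\end{equation}
where the coefficients $e_\ell(m)\in\Bbbk[[\hbar]]$ are defined by
\begin{equation}\label{eq:e}
\sum_{\ell\geq0}e_\ell(m)z^\ell=B_{bm}(z)\,B_{-bm}(az),\qquad
B_s(z):=\exp\Big(-\sum_{r\geq1}\frac{(-z)^r}{r}\frac{\zeta(rs\hbar)}{\zeta(r\hbar)}\Big).
\end{equation}
We put $e_\ell(m)=0$ for $\ell<0$. At $\hbar=0$ the series~\eqref{eq:e} equals $\phi^m$. The next lemma describes its dependence on $\hbar$.

\begin{lemma}\label{lem:R}
There is a series $R(s,i)=1+\sum_{g\geq1}R_g(s,i)\hbar^{2g}$, where $R_g\in\QQ[s,i]$ contains only monomials of total degree between $2$ and $3g$, such that for all integers $m\neq0$ and $\ell$
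\begin{equation}\label{eq:eR}
e_\ell(m)=\sum_{i+j=\ell}R(bm,i)\,R(-bm,j)\,c_{i,j}(m).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $B_s$ implies
\begin{equation*}
(1+e^{-s\hbar/2}z)\,B_s(e^{\hbar/2}z)=(1+e^{s\hbar/2}z)\,B_s(e^{-\hbar/2}z).
\end{equation*}
Comparing the coefficients of $z^i$, we get $\zeta(i\hbar)[z^i]B_s=\zeta((s+1-i)\hbar)[z^{i-1}]B_s$. This gives the $q$-binomial theorem in the form
\begin{equation*}
[z^i]B_s=\binom si\prod_{\nu=1}^i\frac{\Sc((s+1-\nu)\hbar)}{\Sc(\nu\hbar)},\qquad\Sc(w):=\frac{\zeta(w)}{w}.
\end{equation*}
Write $\log\Sc(w)=\sum_{r\geq1}\epsilon_rw^{2r}$. Then the product over $\nu$ is equal to
\begin{equation*}
R(s,i):=\exp\Big(\sum_{r\geq1}\epsilon_r\hbar^{2r}f_r(s,i)\Big),\qquad
f_r(s,i):=\sum_{\nu=1}^i\big((s+1-\nu)^{2r}-\nu^{2r}\big),
\end{equation*}
which proves~\eqref{eq:eR}. Being a combination of power sums, $f_r$ is a polynomial in $s,i$ of degree at most $2r+1\leq3r$. It has no constant or linear terms, since $f_r(s,0)=0$ and $f_r(0,i)=-i^{2r}$. The claim about $R_g$ follows.
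\end{proof}

\section{Quasi-polynomiality of connected correlators}\label{sec:main}

Call a pair of integers $(n,k)$ with $n\geq1$ \emph{stable} if it is not $(1,-1)$ or $(2,0)$. The parameter $A$ may be a formal variable or any nonzero complex number.

\begin{theorem}\label{thm:main}
For every stable pair $(n,k)$ there are polynomials $P_{k;\eta_1,\dots,\eta_n}$ such that for all $\mu_1,\dots,\mu_n\geq1$
\begin{equation*}
[u^k]K^\circ_{\mu_1,\dots,\mu_n}=\sum_{\eta_1,\dots,\eta_n\in\{1,2\}}P_{k;\eta_1,\dots,\eta_n}(\mu_1,\dots,\mu_n)\,\xi^{\eta_1}_{\mu_1}\cdots\xi^{\eta_n}_{\mu_n}.
\end{equation*}
They vanish for $k\leq0$, and for $k>0$ their degree in each variable is less than $3k/2$.
\end{theorem}

The bound on the degree obtained in~\cite{DPSS} is $9(k+n-1)+2$. We deduce the theorem from the following statement in one variable.

\begin{proposition}\label{prop:one}
Let $(n,k)$ be stable, let $N:=\max(0,\lceil3k/2\rceil)$, and fix $\mu_2,\dots,\mu_n\geq1$. Then
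\begin{equation*}
H:=\sum_{m\geq1}X^m\,[\hbar^k]h_{m,\mu_2,\dots,\mu_n}\ \in\ \Xi_N.
\end{equation*}
\end{proposition}

\begin{proof}[Proof for $n\geq2$]
Consider the vectors
\begin{equation*}
\Psi(t):=\frac{G\,\Gamma(t)|0\rangle}{\tau(t)}=\frac{\exp\big(\sum_{r\geq1}t_r\Ac(r)\big)|0\rangle}{\big\langle\exp\big(\sum_{r\geq1}t_r\Ac(r)\big)\big\rangle},\qquad
\Psi:=\frac{\p^{n-1}\Psi(t)}{\p t_{\mu_2}\cdots\p t_{\mu_n}}\bigg|_{t=0}.
\end{equation*}
By~\eqref{eq:A}, negative powers of $\hbar$ enter $\Ac(r)$ only through the scalar term of $\Ec_0$, and scalar terms cancel in the ratio. Hence $\Psi$ is a finite combination of the vectors $v_\lambda$ with coefficients in $\Bbbk[[\hbar]]$. It has no vacuum component, because $\langle0|\Psi(t)\rangle=1$. Write $\Psi=\sum_{d\geq1}\Psi_d$ with $\Psi_d$ of energy $d$. We compute $h(m):=\langle0|\Ac(m)|\Psi\rangle$, $m\neq0$, in two ways.

First, $\langle0|\Ac(m)|\Psi(t)\rangle=\langle G\alpha_{-m}\Gamma(t)\rangle/(m\tau(t))$. For $m>0$ this is $\p\log\tau/\p t_m$, and for $m<0$ it is $t_{-m}/m$ by~\eqref{eq:heis}. Therefore
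\begin{equation}\label{eq:hm}
h(m)=\begin{cases}h_{m,\mu_2,\dots,\mu_n},&m>0,\\ \delta_{n,2}\,\delta_{m+\mu_2,0}/m,&m<0.\end{cases}
\end{equation}
By stability, $[\hbar^k]h(m)=0$ for all $m<0$.

Second, put $\rho_d(w):=\langle0|\Ec_d(w)|\Psi_d\rangle\in\Bbbk[[\hbar,w]]$. Then~\eqref{eq:A} gives
\begin{equation*}
h(m)=\sum_{d\geq1}\rho_d(b\hbar m)\,\frac{e_{m+d}(m)}{m}.
\end{equation*}
For $i+j=m+d$ the operators $D$, $\theta$, and $D+d-\theta$ multiply $c_{i,j}(m)X^m$ by $m$, $j$, and $i$, respectively. Comparing~\eqref{eq:zd} with~\eqref{eq:eR}, we conclude that $[\hbar^k]h(m)=[X^m]F$ for all $m\neq0$, where
\begin{equation}\label{eq:F}
F:=-[\hbar^k]\sum_{d\geq1}\frac1d\,\rho_d(b\hbar D)\,R(bD,D+d-\theta)\,R(-bD,\theta)\,z^{-d}.
\end{equation}

By Lemma~\ref{lem:R}, $F$ is a finite $\Bbbk$-linear combination of the series $D^p\theta^qz^{-d}$ with $p+q\leq3k/2$. So $F\in L+\Xi_N$ by Lemma~\ref{lem:closed}. We have seen that $F$ contains no negative powers of $X$, so its component in $L=\Bbbk[z^{-1}]$ is a constant. By~\eqref{eq:hm}, its component in $\Xi_N$ is $H$.
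\end{proof}

\begin{proof}[Proof for $n=1$]
Equations~\eqref{eq:A} and~\eqref{eq:eR} give
\begin{equation*}
h_m=\langle\Ac(m)\rangle=\frac{e_m(m)}{m\,\zeta(b\hbar m)}=\frac1{b\hbar m^2}\sum_{i+j=m}c_{i,j}(m)\sum_{g\geq0}\hbar^{2g}\,T_g(i,j),
\end{equation*}
where the polynomials $T_g$ are defined by
\begin{equation*}
\sum_{g\geq0}\hbar^{2g}\,T_g(i,j)=\frac{R(bm,i)\,R(-bm,j)}{\Sc(b\hbar m)}\bigg|_{m=i+j}.
\end{equation*}
Thus $H=0$ unless $k=2g-1$ with $g\geq0$, and stability excludes $g=0$. For $g\geq1$, Lemma~\ref{lem:R} shows that $T_g$ contains only monomials of degree between $2$ and $3g$. The products $mi$, $mj$, $ij$, where $m=i+j$, form a basis of the quadratic forms in $i,j$. So we can write
\begin{equation*}
T_g=mi\,Y_1+mj\,Y_2+ij\,Y_3,\qquad Y_1,Y_2,Y_3\in\QQ[i,j]\ \text{ of degree at most }3g-2.
\end{equation*}
Using $\sum_ii\binom siz^i=sz(1+z)^{s-1}$ and~\eqref{eq:xiX}, we obtain
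\begin{align*}
\frac1{bm^2}\sum_{i+j=m}mi\,c_{i,j}(m)&=[X^m]\,(\xi^1+a\xi^2),\\
\frac1{bm^2}\sum_{i+j=m}mj\,c_{i,j}(m)&=-[X^m]\,(a\xi^1+a\xi^2),\\
\frac1{bm^2}\sum_{i+j=m}ij\,c_{i,j}(m)&=-[X^m]\,(ab\,\xi^2).
\end{align*}
Further factors $i$ and $j$ are produced by the operators $D-\theta$ and $\theta$. Hence
\begin{equation*}
H=Y_1(D-\theta,\theta)\,(\xi^1+a\xi^2)-Y_2(D-\theta,\theta)\,(a\xi^1+a\xi^2)-Y_3(D-\theta,\theta)\,(ab\,\xi^2).
\end{equation*}
By Lemma~\ref{lem:closed}, this belongs to $\Xi_{3g-1}=\Xi_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a=1$, then $\Ze=1$ and there is nothing to prove. Otherwise we work over $\QQ(a)$, or over $\mathbb C$ after substituting the value of $a$ in Proposition~\ref{prop:one}.

Let $W$ be the space of functions on $\Z_{>0}$ spanned by $m\mapsto m^p[X^m]\xi^\eta$, where $0\leq p<3k/2$ and $\eta=1,2$. It has finite dimension, so there are points $m_1,\dots,m_r$ and functions $w_1,\dots,w_r\in W$ such that $f=\sum_\nu f(m_\nu)w_\nu$ for all $f\in W$. By Proposition~\ref{prop:one} and symmetry, $[\hbar^k]h_{\mu_1,\dots,\mu_n}$ belongs to $W$ as a function of each argument separately. Interpolating in one argument after another, we get
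\begin{equation*}
[\hbar^k]h_{\mu_1,\dots,\mu_n}=\sum_{\nu_1,\dots,\nu_n}\big([\hbar^k]h_{m_{\nu_1},\dots,m_{\nu_n}}\big)\,w_{\nu_1}(\mu_1)\cdots w_{\nu_n}(\mu_n).
\end{equation*}
It remains to multiply by $b^{-k}\kappa^{\mu_1+\dots+\mu_n}$ and to use~\eqref{eq:Kh} and Lemma~\ref{lem:lagrange}.
\end{proof}

\begin{remark}
The proof is effective. For example, $\epsilon_1=1/24$ and $f_1(s,i)=i(s+1)(s-i)$, so $24\,T_1=(m-1)\big(b^2m^2-bm(i-j)\big)-m^2+2ij$. This gives the one-point correlator in genus one:
\begin{equation*}
24\,[\hbar]K^\circ_m=\Big((m-1)\big(b^2(1-a)-b(1+a)\big)-(1-a)\Big)\xi^1_m-2abm\,\xi^2_m.
\end{equation*}
\end{remark}

\section{Correlation differentials on the spectral curve}\label{sec:diff}

Let $\lambda:=\log\Lambda$. The correlation differentials of~\cite[Section 8]{DPSS} are the formal series
\begin{equation*}
\tilde\omega_{g,n}:=\sum_{\mu_1,\dots,\mu_n\geq1}[\hbar^{2g-2+n}]K^\circ_{\mu_1,\dots,\mu_n}\prod_{i=1}^nd\big(\Lambda_i^{-\mu_i}\big).
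\end{equation*}

\begin{theorem}\label{thm:curve}
For $2g-2+n>0$ the series $\tilde\omega_{g,n}$ is the expansion of a meromorphic $n$-differential on the BEM curve. More precisely, there are constants $C^{\eta_1\dots\eta_n}_{p_1\dots p_n}$ such that
\begin{equation*}
\tilde\omega_{g,n}=\sum_{\substack{\eta_1,\dots,\eta_n\in\{1,2\}\\0\leq p_1,\dots,p_n<\frac32(2g-2+n)}}C^{\eta_1\dots\eta_n}_{p_1\dots p_n}\prod_{i=1}^nd\Big(\frac d{d\lambda_i}\Big)^{p_i}\xi^{\eta_i}(U_i).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lagrange} we have $\sum_{m\geq1}m^p\xi^\eta_m\Lambda^{-m}=(-d/d\lambda)^p\xi^\eta$, so the formula follows from Theorem~\ref{thm:main} with $k=2g-2+n$. Each of its terms is meromorphic, since the functions $\xi^\eta$ are rational and $d/d\lambda=-D$ is a rational vector field by~\eqref{eq:dlog}.
\end{proof}

\end{document}
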